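\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\en}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\operatorname{SL}}
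\newcommand{\nz}[1]{\|#1\|_{\Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The optimal constant in the subspace Balian-Low theorem]{The optimal constant in the quantitative subspace Balian-Low theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be the space spanned by a Gabor Riesz sequence $(g,\Lambda)$ whose window has finite second moments in time and frequency. For lattices of rational density, Caragea, Lee, Philipp and Voigtlaender proved that $\dist(\pi(z)g,\cG)\ge C_1\dist(z,\Lambda)$, with a non-explicit constant $C_1>0$. We determine the best constant for every lattice, up to a factor depending only on the lattice. If $\Lambda$ has density $D<1$, the lower Riesz bound is $1$, and $\|g'\|^2+\|2\pi xg\|^2\le E$, then the square of the best constant is comparable to
\[
 \min_{1\le P\le E}\Big(\dist(PD,\Z)+P^{-1}e^{-E/(\pi P)}\Big).
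\]
The best constant thus has order $e^{-E/(2\pi P)}$ if $D=Q/P$ in lowest terms, and it has order $E^{-1/2}$ exactly when $D$ is badly approximable.
\end{abstract}

\maketitle

\section{Introduction}

For $z=(a,b)\in\R^2$ let $\pi(z)g(x)=e^{2\pi ibx}g(x-a)$. Given a lattice $\Lambda\subset\R^2$, we write $(g,\Lambda)$ for the Gabor system $(\pi(\la)g)_{\la\in\Lambda}$ and $\cG(g,\Lambda)$ for its closed linear span. Let $\HH^1(\R)$ be the space of all $g\in L^2(\R)$ for which
\[
 \cE(g):=\|g'\|_{L^2}^2+\|2\pi Xg\|_{L^2}^2<\infty,\qquad Xg(x)=xg(x).
\]
By the Balian-Low theorem, no $g\in\HH^1(\R)$ generates a Riesz basis $(g,\Lambda)$ of $L^2(\R)$. Such windows do generate Riesz bases of proper subspaces, but these subspaces have few symmetries. For lattices of rational density it was shown in \cite{clpp}, following \cite{cmp}, that $\pi(z)g\in\cG(g,\Lambda)$ only if $z\in\Lambda$. Caragea, Lee, Philipp and Voigtlaender turned this into an inequality.

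\begin{thm}[{\cite[Theorem 1.3]{source}}]\label{t:old}
Suppose that $\Lambda$ has rational density, that $g\in\HH^1(\R)$, and that $(g,\Lambda)$ is a Riesz sequence. Then there are $C_1,C_2>0$ with
\begin{equation}\label{e:old}
 C_1\dist(z,\Lambda)\le\dist\big(\pi(z)g,\cG(g,\Lambda)\big)\le C_2\dist(z,\Lambda),\qquad z\in\R^2.
\end{equation}
\end{thm}

One may take $C_2=\cE(g)^{1/2}$, for every lattice \cite[Proposition 4.1]{source}. The constant $C_1$, in contrast, comes from a compactness argument. An explicit value, $\frac\pi2\cE(g)^{-1/2}$, is obtained in \cite[Theorem 5.4]{source} only for orthonormal systems and for $z$ near $\Lambda$. The authors of \cite{source} expected a global constant depending on the Riesz bounds and the Sobolev norms of $g$ and $\widehat g$. Their later paper \cite{clpv} treats arbitrary densities, qualitatively: it excludes additional invariance for windows in the Feichtinger algebra, and shows for $g\in\HH^1(\R)$ that the invariant shifts form a lattice.

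Our main result gives the optimal $C_1$ for all lattices. Write $\nz{x}=\dist(x,\Z)$ and set
\begin{equation}\label{e:Phi}
 \Phi_D(E):=\min_{P\in\N,\ P\le E}\Big(\nz{PD}+\frac1P\,e^{-E/(\pi P)}\Big),\qquad E\ge1.
\end{equation}
We call $A>0$ a \emph{lower Riesz bound} of $(g,\Lambda)$ if $\|\sum_\la c_\la\pi(\la)g\|^2\ge A\|c\|^2$ for all finite sequences $c$. In that case $\cE(g)/A\ge2\pi$, by the uncertainty principle.

\begin{thm}\label{t:main}
Let $\Lambda\subset\R^2$ be a lattice of density $D$.
\begin{enumerate}
\item[(a)] There is $c=c(\Lambda)>0$ with the following property. If $g\in\HH^1(\R)$, if $(g,\Lambda)$ is a Riesz sequence with lower bound $A$, and if $E\ge\cE(g)/A$, then
\[
 \dist\big(\pi(z)g,\cG(g,\Lambda)\big)\ge c\,\sqrt{A\,\Phi_D(E)}\;\dist(z,\Lambda)\qquad\text{for all }z\in\R^2.
\]
\item[(b)] If $D<1$, there are $C=C(\Lambda)$ and $E_0=E_0(\Lambda)$ with the following property. For every $E\ge E_0$ there exist $g\in\HH^1(\R)$ and $z\notin\Lambda$ such that $(g,\Lambda)$ is orthonormal, $\cE(g)\le E$, and
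\[
 \dist\big(\pi(z)g,\cG(g,\Lambda)\big)\le C\sqrt{\Phi_D(E)}\;\dist(z,\Lambda).
\]
\end{enumerate}
\end{thm}

The upper Riesz bound does not enter. Replacing $g$ by $\sqrt A\,g$ in (b) shows that (a) is sharp for every $A$. The condition $D<1$ is no restriction, since for $D\ge1$ there are no windows as in (a). We make no attempt to optimize the factors $c$ and $C$.

For $D<1$ and $E\ge E_0$, let $C_1(\Lambda,E)$ be the largest constant that works in \eqref{e:old} for all Riesz sequences $(g,\Lambda)$ with lower bound $1$ and $\cE(g)\le E$. The theorem says that $C_1(\Lambda,E)\asymp\Phi_D(E)^{1/2}$. This has the following consequences.

\begin{cor}\label{c:main}
Let $\Lambda$ have density $D<1$. As $E\to\infty$, the following hold, with implied constants depending on $\Lambda$.
\begin{enumerate}
\item[(i)] If $D=Q/P$ in lowest terms, then $C_1(\Lambda,E)\asymp e^{-E/(2\pi P)}$.
\item[(ii)] One always has $C_1(\Lambda,E)\lesssim E^{-1/2}$. The reverse estimate holds if and only if $D$ is badly approximable.
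\item[(iii)] If $D$ is irrational with irrationality exponent $\varkappa\in[2,\infty]$, then the quotient $-\log C_1(\Lambda,E)/\log E$ has lower limit $1/2$ and upper limit $(\varkappa-1)/2$. In particular, $C_1(\Lambda,E)=E^{-1/2+o(1)}$ for almost every $D$.
\end{enumerate}
\end{cor}

So the order of the local constant in \cite{source} is the correct global order for badly approximable densities only. In the setting of Theorem~\ref{t:old} itself, the correct order is exponentially smaller.

\medskip
\emph{Structure of the proof.}
For density $Q/P$, the Zak transform represents $g$ and $\pi(z)g$ by matrix functions $F$ and $G$ on a torus. If $\pi(z)g$ is close to the Gabor space, then $F$ and $G$ nearly have the same range. If moreover $z$ is far from the lattice, then $\det(F^*G)$ is forced to have at least two vortices. The energy of these vortices produces the exponential term in \eqref{e:Phi}; see Proposition~\ref{p:vortex}. It is essential that this estimate is uniform in the size of the matrices.

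A general lattice is dilated to one of density $Q/P$, while the window is smoothed by the Hermite semigroup. The error in this step is controlled by the energy that the smoothing removes, and this produces the term $\nz{PD}$. For part (b) we construct a window with a single vortex at rational density and perform the same deformation in the opposite direction.

\medskip
\emph{Related work and methods.}
The lower bound for the vortex energy adapts the ball construction of Jerrard \cite{jer} and Sandier \cite{san}. Kama \cite{kama} recently used Ginzburg-Landau vortices in the Zak transform to prove a Balian-Low theorem with a sharp constant. That result concerns the average interference of orthonormal bases at critical density, and \cite{kama} also bounds the leakage out of a Gabor space to first order in the shift. The integrality behind Step~4 in Section~\ref{s:vortex} is the familiar fact that Wannier centers are determined modulo the lattice \cite{ksv}. Tensoring with a second Heisenberg representation is a known way of comparing rotation algebras; compare \cite{hr}. Our examples start from a projection of the type introduced by Rieffel \cite{rie}.

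\medskip
Section~\ref{s:prep} collects preliminaries. Section~\ref{s:dil} deals with the dilation of the lattice and Section~\ref{s:vortex} with the vortex estimate. The two parts of Theorem~\ref{t:main} are proved in Sections~\ref{s:lower} and~\ref{s:upper}. The appendix contains an estimate for ambiguity functions and the proof of Corollary~\ref{c:main}.

\section{Preparations}\label{s:prep}

\noindent\textbf{Notation.}
We write $|\cdot|$ for Euclidean and Frobenius norms, and $\|\cdot\|$ for Hilbert space norms and operator norms. The Schwartz space is $\cS$. The letters $c,C$ denote positive constants that may change from line to line. They are absolute in Sections~\ref{s:prep} and~\ref{s:dil}.

Put $z\wedge w=z_1w_2-z_2w_1$ and $\rho(a,b)=e^{-\pi iab}\pi(a,b)$. Then
\begin{equation}\label{e:weyl}
 \rho(z)\rho(w)=e^{-\pi i\,z\wedge w}\rho(z+w).
\end{equation}
The group $t\mapsto\rho(tw)$ has generator $\cD_wf=-w_1f'+2\pi iw_2Xf$. We write $\cD_1,\cD_2$ when $w$ is a standard basis vector, so that $\cE(f)=\|\cD_1f\|^2+\|\cD_2f\|^2$. Recall that $f$ lies in the domain of $\cD_w$ if $\|\rho(tw)f-f\|=O(|t|)$. For $S\in\SL(2,\R)$ there is a unitary $U_S$, preserving $\cS$, with $U_S\rho(z)=\rho(Sz)U_S$; see \cite[Section 9.4]{g}.

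Let
\[
 \mathsf a=\frac{\partial_x+2\pi X}{2\sqrt\pi},\qquad N=\mathsf a^*\mathsf a,\qquad \cL=-\cD_1^2-\cD_2^2=2\pi(2N+1).
\]
The eigenfunctions of $N$ are the Hermite functions, with eigenvalues $0,1,2,\dots$, and its kernel is spanned by $\varphi(x)=2^{1/4}e^{-\pi x^2}$. We have $\|\cD_j\cD_kf\|\le C\|\cL f\|$ for $f\in\cS$.

Finally, let $\cA(f,h)(z)=\langle f,\rho(z)h\rangle$ and $\cA f=\cA(f,f)$.

\subsection{The distance as a sum over the adjoint lattice}
Let $\Gamma$ be a lattice of density $D(\Gamma)$. Its adjoint lattice $\Gamma^\circ=D(\Gamma)\Gamma$ consists of all $\nu$ with $\nu\wedge\Gamma\subset\Z$. Let $(\delta_\gamma)$ be the standard basis of $\ell^2(\Gamma)$, let $T_f\delta_\gamma=\rho(\gamma)f$ be the synthesis operator, and put $\beta(f,\Gamma)=\|T_f\|$. We call $f$ a \emph{Bessel vector} if $\beta(f,\Gamma)<\infty$; the seminorm $\beta(\cdot,\Gamma)$ is finite and continuous on $\cS$. For Bessel vectors $f,h$ we have
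\begin{equation}\label{e:diff}
 \|\cA f-\cA h\|_{\ell^2(\Gamma)}\le\big(\beta(f,\Gamma)+\beta(h,\Gamma)\big)\|f-h\|.
\end{equation}
We use two standard facts of duality theory \cite{jan,rs}. For Bessel vectors $f,h$,
\begin{gather}
 \beta(f,\Gamma)^2=D(\Gamma)\,\beta(f,\Gamma^\circ)^2,\label{e:dual}\\
 \sum_{\gamma\in\Gamma}|\cA(h,f)(\gamma)|^2=D(\Gamma)\sum_{\nu\in\Gamma^\circ}\cA f(\nu)\overline{\cA h(\nu)}.\label{e:figa}
\end{gather}
Since $\beta(f,\Gamma^\circ)\ge\|f\|$, an orthonormal system $(f,\Gamma)$ has $D(\Gamma)\le1$. Define $\Delta(f,\Gamma,z)\ge0$ by
\begin{equation}\label{e:Delta}
 \Delta(f,\Gamma,z)^2=\frac{D(\Gamma)}2\sum_{\nu\in\Gamma^\circ}\big|1-e^{2\pi i\,\nu\wedge z}\big|^2|\cA f(\nu)|^2.
\end{equation}
This function is $\Gamma$-periodic in $z$, and $\Delta(f,\Gamma,nz)\le n\Delta(f,\Gamma,z)$ for $n\in\N$. Applying \eqref{e:figa} with $h=f$ and $h=\rho(z)f$ gives
\begin{equation}\label{e:Delta2}
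 \Delta(f,\Gamma,z)^2=\|\cA f\|_{\ell^2(\Gamma)}^2-\|\cA(\rho(z)f,f)\|_{\ell^2(\Gamma)}^2.
\end{equation}
In particular, \emph{if $(f,\Gamma)$ is orthonormal, then $\Delta(f,\Gamma,z)=\dist(\pi(z)f,\cG(f,\Gamma))$.}

\subsection{Reduction to orthonormal systems}
Let $\cM$ be the commutant of the twisted shifts $\delta_{\gamma'}\mapsto e^{-\pi i\gamma\wedge\gamma'}\delta_{\gamma+\gamma'}$, $\gamma\in\Gamma$. It is a von Neumann algebra with faithful trace $\tau(Y)=\langle Y\delta_0,\delta_0\rangle$. We write $\|Y\|_p=\tau(|Y|^p)^{1/p}$, so that $\|Y\|_2=\|Y\delta_0\|$.

The operator $T_f$ intertwines the twisted shifts with the $\rho(\gamma)$. Hence $T_f^*T_h\in\cM$ for Bessel vectors $f,h$, and
\[
 \tau(T_f^*T_h)=\langle h,f\rangle,\qquad T_f^*T_h\delta_0=\cA(h,f)|_\Gamma .
\]
Let $m_w$ denote multiplication by $e^{2\pi i\,w\wedge\gamma}$ on $\ell^2(\Gamma)$. It normalizes $\cM$, fixes $\delta_0$, and satisfies
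\begin{equation}\label{e:cov}
 T_{\rho(w)f}=\rho(w)T_fm_w.
\end{equation}
For a Riesz sequence $(g,\Gamma)$ put $g^\sharp=T_g(T_g^*T_g)^{-1/2}\delta_0$. Then $(g^\sharp,\Gamma)$ is an orthonormal basis of $\cG(g,\Gamma)$. The next proof uses a form of the minimality property of this window from \cite{js}. For the preservation of $\HH^1$-regularity see also \cite{lpv}.

\begin{lem}\label{l:ortho}
Let $g\in\HH^1(\R)$, and let $(g,\Gamma)$ be a Riesz sequence with lower bound $A$ and closed span $\cG$. Then $\cE(g^\sharp)\le\cE(g)/A$, and
\[
 \dist(\pi(z)g,\cG)\ge\sqrt A\,\dist(\pi(z)g^\sharp,\cG),\qquad z\in\R^2.
\]
\end{lem}

\begin{proof}
We may assume $A=1$. Write $T_g=VH$ with $V=T_{g^\sharp}$ and $I\le H\in\cM$. If $(k,\Gamma)$ is orthonormal, then $T_k^*V$ is a contraction, and so
\[
 \Re\langle g-g^\sharp,k-g^\sharp\rangle=\Re\tau\big((T_k^*V-I)(H-I)\big)\le0.
\]
Take $k=\rho(\pm w)g^\sharp$ and add the two inequalities. With $d=\rho(w)g^\sharp-g^\sharp$ this gives $\|d\|^2\le\Re\langle\rho(w)g-g,d\rangle$. Thus $\|d\|\le\|\rho(w)g-g\|$ for all $w$, whence $\|\cD_jg^\sharp\|\le\|\cD_jg\|$.

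Let $\mathbb P$ be the orthogonal projection onto $\cG$. The operator $\rho(z)^*(I-\mathbb P)\rho(z)$ commutes with all $\rho(\gamma)$, so $Y=V^*\rho(z)^*(I-\mathbb P)\rho(z)V$ is a positive element of $\cM$. The two squared distances are $\tau(HYH)=\tau(Y^{1/2}H^2Y^{1/2})$ and $\tau(Y)$, and the former is at least the latter.
\end{proof}

\subsection{Matrix functions at rational density}
The next lemma restates the Zak transform description of Gabor systems in coordinates adapted to $\cE$. Integrals over $\R^2/\Gamma$ are taken with respect to Lebesgue measure.

\begin{lem}\label{l:zak}
Let $\Gamma$ have density $Q/P$ in lowest terms. There is a continuous linear map $\cZ:\cS\to\CC^{P\times Q}$ with the following properties.
\begin{enumerate}
\item[(a)] For $\gamma\in\Gamma$ there are unitary matrices $V_\gamma,V_\gamma'$ such that $\cZ(\rho(\gamma/P)f)=V_\gamma(\cZ f)V_\gamma'$ for all $f\in\cS$.
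\item[(b)] The functions $F_f(\xi)=\cZ(\rho(\xi/P)f)$ satisfy
\[
 \int_{\R^2/\Gamma}\tr(F_f^*F_h)=P\langle h,f\rangle,\qquad
 \int_{\R^2/\Gamma}|F_f^*F_h|^2=P\|\cA(h,f)\|_{\ell^2(\Gamma)}^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
After applying some $U_S$ we may assume $\Gamma=\frac1Q\Z\times P\Z$. Let $Zf(x,\omega)=\sum_ne^{2\pi in\omega}f(x-n)$ and
\[
 \mathbf A_f(x,\omega)=P^{-1/2}\big(Zf(x+\tfrac kP-\tfrac lQ,\omega)\big)_{k,l=0}^{P-1,\,Q-1}.
\]
We use the following facts from \cite[Lemma 2.1]{source}. The function $\mathbf A_f$ is $1$-periodic in $\omega$. Shifting $x$ by $1/P$, respectively $1/Q$, multiplies it from the left, respectively the right, by a unitary matrix independent of $f$. Up to unitaries independent of $f$, the operator $T_f$ is multiplication by $\mathbf A_f$ on $L^2((0,\frac1P)\times(0,1);\CC^Q)$. Under this identification the vectors $\delta_{(l/Q,0)}$, $0\le l<Q$, become $P^{1/2}$ times the standard basis vectors of $\CC^Q$.

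It follows that $\tr(\mathbf A_f^*\mathbf A_h)$ has mean value $Q\tau(T_f^*T_h)$ and that $|\mathbf A_f^*\mathbf A_h|^2$ has mean value $Q\|T_f^*T_h\|_2^2$. Set $\cZ f=\mathbf A_f(0,0)$. Then
\[
 \cZ(\rho(a,b)f)=e^{-\pi iab}\diag(e^{2\pi ibk/P})_k\,\mathbf A_f(-a,-b)\,\diag(e^{-2\pi ibl/Q})_l.
\]
This gives (a), because $(\frac1P,0)$, $(\frac1Q,0)$ and $(0,1)$ generate $\frac1P\Gamma$. It also gives (b), because $\R^2/\Gamma$ has area $P/Q$.
\end{proof}

\section{Dilation of the Lattice}\label{s:dil}

In this section we show that the Hermite semigroup compensates for a dilation of the lattice, in either direction.

\begin{lem}\label{l:dil}
Let $g$ be a Bessel vector for $\Gamma$, let $|s|\le t\le1$, and put $f=e^{-tN}g$ and $\eta=\|f-g\|+t\|\cL f\|$, with $\eta=0$ if $t=0$.
\begin{enumerate}
\item[(a)] We have $\beta(f,e^s\Gamma)\le e^t\beta(g,\Gamma)$.
\item[(b)] If $(g,\Gamma)$ is orthonormal, then for all $z\in\R^2$,
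\[
 \|\cA f-\delta_0\|_{\ell^2(e^s\Gamma)}\le C\eta,\qquad
 \Delta(f,e^s\Gamma,e^sz)\le C\big(\Delta(g,\Gamma,z)+\eta\big).
\]
\item[(c)] If $(g,\Gamma)$ is orthonormal, $g\in\cS$, and $t=|s|$, then on $\ell^2(e^s\Gamma)$,
\[
 T_f^*T_f\ge\big(1-Ct\max_j\beta(\cD_jg,\Gamma)^2\big)I.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The case $t=0$ is trivial. Let $t>0$, so that $f\in\cS$.

(a) First suppose $t=|s|$. Let $p=e^{-s}$, $\varsigma=\operatorname{sign}s$ and $q=|1-p^2|^{1/2}$, so that $p^2+\varsigma q^2=1$. Define a unitary $U$ on $L^2(\R^2)$ and a contraction $\Pi:L^2(\R^2)\to L^2(\R)$ by
\[
 UH(x,y)=H(px-\varsigma qy,\,qx+py),\qquad \Pi H(x)=\int H(x,y)\varphi(y)\,dy.
\]
Then $(\rho(a,b)\otimes I)U=U(\rho(pa,pb)\otimes\rho(qa,\varsigma qb))$. For a finite sequence $(c_\gamma)$ we therefore have
\[
 H_g:=\sum_\gamma c_\gamma(\rho(e^s\gamma)\otimes I)U(g\otimes\varphi)=U\sum_\gamma c_\gamma\,\rho(\gamma)g\otimes\varphi_\gamma,
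\]
with unit vectors $\varphi_\gamma$. Expanding the $\varphi_\gamma$ in an orthonormal basis shows that $\|H_g\|\le\beta(g,\Gamma)\|c\|$. If $(g,\Gamma)$ is orthonormal, then $\|H_g\|=\|c\|$.

Next, we have Mehler's formula in the form
\[
 \Pi U(g\otimes\varphi)=\min\{1,e^s\}\,e^{-|s|N}g.
\]
It suffices to check this on the total set of functions $k_w(x)=e^{wx-w^2/(8\pi)}\varphi(x)$, $w\in\R$, which satisfy $e^{-tN}k_w=k_{e^{-t}w}$. Completing the square gives $\Pi U(k_w\otimes\varphi)=k_{pw}$ for $s>0$ and $\Pi U(k_w\otimes\varphi)=p^{-1}k_{w/p}$ for $s<0$, as required. Consequently,
\begin{equation}\label{e:PiH}
 \Pi H_g=\min\{1,e^s\}\sum_\gamma c_\gamma\rho(e^s\gamma)f.
\end{equation}
This proves (a) for $t=|s|$. In general, apply this case twice, with $(t+s)/2$ and $-(t-s)/2$ in place of $s$.

(b) For $\sigma$ between $0$ and $s$, the derivative of $\cA f(e^\sigma\gamma)$ with respect to $\sigma$ is $(z\cdot\nabla\cA f)(e^\sigma\gamma)$. By Lemma~\ref{l:moser} on the lattice $e^\sigma\Gamma$, and by (a), its $\ell^2$-norm in $\gamma$ is at most $C\beta(g,\Gamma)\|\cL f\|$. Together with \eqref{e:diff}, this yields
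\[
 \|\cA f(e^s\,\cdot)-\cA g\|_{\ell^2(\Gamma)}\le C\beta(g,\Gamma)\,\eta
\]
for every Bessel vector $g$. The first claim follows. For the second, apply the same estimate to $\Gamma^\circ$ and $-s$, and insert it in \eqref{e:Delta}. Here we use $(e^s\Gamma)^\circ=e^{-s}\Gamma^\circ$ and the identity $D(\Gamma)\beta(g,\Gamma^\circ)^2=1$ from \eqref{e:dual}.

(c) Since $\mathsf a\varphi=0$, the chain rule gives $(I\otimes\mathsf a)H_g=H_{\tilde g}$ with $\tilde g=-q(\varsigma g'+2\pi Xg)/(2\sqrt\pi)$. As $N$ dominates the projection onto $\varphi^\perp$, we obtain
\[
 \|c\|^2-\|\Pi H_g\|^2\le\|(I\otimes\mathsf a)H_g\|^2\le\beta(\tilde g,\Gamma)^2\|c\|^2.
\]
Now use $q^2\le Ct$ and \eqref{e:PiH}.
\end{proof}

\section{The Vortex Estimate}\label{s:vortex}

The following proposition is the core of the lower bound. It makes no Riesz assumption on $f$, and its constant does not depend on $P$ or $Q$.

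\begin{prop}\label{p:vortex}
For every $L\ge1$ there is $c>0$ with the following property. Let $\Gamma=\Z\gamma_1+\Z\gamma_2$ have density $Q/P\le1$ in lowest terms, with $|\gamma_1|,|\gamma_2|\le L$. Let $z=z_1\gamma_1+z_2\gamma_2$ with $\max_j\nz{z_j}\ge\frac14$. Then for all $f\in\cS$,
\[
 \|\cA f-\delta_0\|_{\ell^2(\Gamma)}^2+\Delta(f,\Gamma,z)^2\ge\frac cP\,e^{-\cE(f)/(\pi P)}.
\]
\end{prop}

\begin{proof}
Constants in this proof depend only on $L$. We may assume $\nz{z_2}\ge\frac14$. The torus $\R^2/\Gamma$ has area between $1$ and $L^2$, and nonzero vectors of $\Gamma$ have length at least $1/L$. We proceed in five steps.

\medskip\noindent
\textbf{Step 0: Reformulation.}
With the notation of Lemma~\ref{l:zak}, put
\[
 F=F_f,\qquad G(\xi)=\cZ\big(\rho(z)\rho(\xi/P)f\big)=e^{-2\pi i\,z\wedge\xi/P}F_{\rho(z)f}(\xi).
\]
Let $b=\pi/P^2$ and $\nabla_w=\partial_w-ib\,(\xi\wedge w)$. By \eqref{e:weyl}, the functions $\nabla_wF$ and $\nabla_wG$ arise from $F$ and $G$ on replacing $f$ by $P^{-1}\cD_wf$. Define
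\begin{align*}
 \en&=\textstyle\sum_{k=1}^2\big(|\nabla_kF|^2+|\nabla_kG|^2\big),\\
 W&=|F^*F-I|^2+|G^*G-I|^2+|FF^*-GG^*|^2,\\
 j(w)&=\Im\tr\big(G^*\nabla_wG-F^*\nabla_wF\big).
\end{align*}
Lemma~\ref{l:zak}(a) gives, for $\gamma\in\Gamma$,
\begin{align*}
 F(\xi+\gamma)&=e^{ib\gamma\wedge\xi}\,V_\gamma F(\xi)V_\gamma',\\
 G(\xi+\gamma)&=e^{-2\pi i\,z\wedge\gamma/P}e^{ib\gamma\wedge\xi}\,V_\gamma G(\xi)V_\gamma',
\end{align*}
and likewise for $\nabla_wF$ and $\nabla_wG$. Thus $\en$, $W$ and the real $1$-form $j$ are $\Gamma$-periodic. Lemma~\ref{l:zak}(b) and \eqref{e:Delta2} show that, over the torus,
\begin{equation}\label{e:ints}
\begin{gathered}
 \int\en=\frac{2\cE(f)}P,\qquad\int j(w)=0,\\
 \int W=2P\Big(\|\cA f-\delta_0\|_{\ell^2(\Gamma)}^2+\Delta(f,\Gamma,z)^2\Big).
\end{gathered}
\end{equation}
For the $Q\times Q$ matrix $u=F^*G$ we have $\det u(\xi+\gamma)=e^{-2\pi i(Q/P)z\wedge\gamma}\det u(\xi)$. In particular,
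\begin{equation}\label{e:hol}
 \det u(\xi+\gamma_1)=e^{\pm2\pi iz_2}\det u(\xi).
\end{equation}
Where $\det u\ne0$, the form $\vartheta=d\arg\det u$ is closed and $\Gamma$-periodic.

For $\eps>0$ set $\mu=\en+\eps^{-2}W+7$ and $M=\int_{\R^2/\Gamma}\mu$. We write $\mu(B)=\int_B\mu$. We shall find $K=K(L)$ such that
\begin{equation}\label{e:GL}
 M\ge4\pi\log(1/\eps)-K\qquad\text{for all }\eps>0.
\end{equation}
This forces $\int W>0$, and the choice $\eps^2=\int W$ then proves the proposition, by \eqref{e:ints}.

Suppose that \eqref{e:GL} fails for some $\eps$. Since $M>0$, we have $\eps<e^{-K/(4\pi)}$. So by taking $K$ large we may assume that $\eps$ is as small as we wish.

\medskip\noindent
\textbf{Step 1: Estimates where $W\le1/100$.}
At such points $\|F\|^2,\|G\|^2\le1.1$. From
\[
 G-Fu=(GG^*-FF^*)G+G(I-G^*G)
\]
we get $|G-Fu|\le\frac32\sqrt W$. Symmetrically, $|F-Gu^*|\le\frac32\sqrt W$. As $u^*u=G^*G-G^*(G-Fu)$, it follows that $\|u^*u-I\|\le0.26$ and $\|u^{-1}\|\le\frac43$. Hence
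\[
 |Gu^{-1}-F|\le2\sqrt W,\qquad|u^{-1}F^*-G^*|\le2\sqrt W.
\]
Now $\vartheta(w)=\Im\tr(u^{-1}\partial_wu)$ and $\partial_wu=(\nabla_wF)^*G+F^*\nabla_wG$. For unit vectors $w$ we conclude that
\begin{equation}\label{e:thetaj}
 |\vartheta(w)-j(w)|\le2\sqrt W\big(|\nabla_wF|+|\nabla_wG|\big)\le2\eps\mu.
\end{equation}

Consider a circle $\xi(\phi)=\xi_0+r(\cos\phi,\sin\phi)$ on which $W\le1/100$, and let $d=\frac1{2\pi}\oint\vartheta\in\Z$ be its \emph{degree}. Expand $e^{-ib\xi_0\wedge\xi(\phi)}F(\xi(\phi))=\sum_na_ne^{in\phi}$. The operator $\nabla_{\xi'(\phi)}$ multiplies $a_n$ by $i(n-br^2)$. Thus the contribution of $F$ to $\oint j$ is $-2\pi\sum_n(n-br^2)|a_n|^2$, while
\[
 2\pi\sum_n(n-br^2)^2|a_n|^2\le r\oint\big(|\nabla_1F|^2+|\nabla_2F|^2\big).
\]
We have $|x|\le x^2+\nz x$ for real $x$, and so $|n-br^2|\le(n-br^2)^2+br^2$. Moreover $b\sum_n|a_n|^2\le1.1\,\pi Q/P^2\le3.5$. The same holds for $G$, and therefore $|\oint j|\le r\oint(\en+7)$. With \eqref{e:thetaj} this gives
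\begin{equation}\label{e:circle}
 \oint\mu\ge\frac{2\pi|d|}{r+2\eps}.
\end{equation}

\medskip\noindent
\textbf{Step 2: Covering the set $\{W\ge1/100\}$.}
We claim that there is an absolute $c_0>0$ such that every point $\xi$ of this set admits $r\in(0,\eps]$ with $\mu(B(\xi,r))\ge c_0r/\eps$.

Indeed, let $\psi=\min\{W,1\}$. Where $W\le1$ we have $\|F\|^2,\|G\|^2\le2$, and the product rule gives $|d\psi|\le C\sqrt\en$ almost everywhere. By Poincar\'e's inequality, the averages of $\psi$ over $B(\xi,r)$ and $B(\xi,r/2)$ differ by at most $C\mu(B(\xi,r))^{1/2}$. The average over $B(\xi,\eps)$ is at most $\mu(B(\xi,\eps))$. If the claim failed at $\xi$, then summing over $r=2^{-k}\eps$ would give $\psi(\xi)\le c_0+C\sqrt{c_0}$. This is false for small $c_0$.

By compactness and Vitali's lemma, there are finitely many disjoint discs of this kind whose open triples cover $\{W\ge1/100\}$. Let $R_0\ge0$ be the sum of the radii of the triples. Put $R_1=1/(100L)$. Since $R_0\le3\eps M/c_0$ and $M\le4\pi\log(1/\eps)$, we may assume $R_0<\sqrt\eps<R_1$. Discs of radius at most $R_1$ are embedded in the torus.

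Whenever two closed discs meet, we \emph{merge} them: we replace them by a disc that contains both and whose radius is the sum of their radii. After finitely many mergers we have disjoint closed discs of total radius $R_0$. Their interiors cover $\{W\ge1/100\}$, and their union has $\mu$-mass at least $c_0R_0/(3\eps)$.

\medskip\noindent
\textbf{Step 3: Growing the discs.}
Let $r_i$ and $d_i$ be the radii and the degrees of the discs, and put $R=\sum r_i$ and $n=\sum|d_i|$. By Stokes' theorem on the torus, $\sum d_i=0$. Thus $n=0$ or $n\ge2$.

While $n>0$, enlarge the discs concentrically with $dr_i/dR=|d_i|/n$, and merge them as soon as they touch. Stop when $n=0$ or $R=R_1$. There are finitely many mergers. They preserve $R$ and do not increase $n$, because degrees add. Between mergers, \eqref{e:circle} and the Cauchy-Schwarz inequality show that the $\mu$-mass of the union grows at a rate of at least
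\[
 \frac{2\pi}n\sum_{d_i\ne0}\frac{d_i^2}{r_i+2\eps}\ge\frac{2\pi n}{R+2\eps n}.
\]
The right-hand side increases with $n$. So if $n\ge m\ge1$ until the total radius reaches $R$, then
\[
 M\ge\frac{c_0R_0}{3\eps}+2\pi m\log\frac{R+2\eps m}{R_0+2\eps m}\ge2\pi m\log\frac R\eps-C_m.
\]
Here we used that $c_0x/3-2\pi m\log(x+2m)$ is bounded below for $x\ge0$.

For large $K$, this inequality is incompatible with the failure of \eqref{e:GL} both for $(m,R)=(5,\sqrt\eps)$ and for $(m,R)=(2,R_1)$. The process therefore passes through a family $\cB_1$ with $R\le\sqrt\eps$ and $n\le4$. It ends with a family $\cB_2$ that covers $\cB_1$ and has $R\le R_1$ and $n=0$.

\medskip\noindent
\textbf{Step 4: The contradiction.}
For $y\in\R/\Z$ let $\ell_y$ be the closed curve $x\mapsto x\gamma_1+y\gamma_2$, $0\le x\le1$. Let $Y_k$ be the set of $y$ for which $\ell_y$ meets a disc of $\cB_k$. Then $Y_1\subset Y_2$, and these sets have measure at most $2L\sqrt\eps$ and $2LR_1$, respectively.

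For $y\notin Y_1$ put $\Theta(y)=\int_{\ell_y}\vartheta$. By \eqref{e:hol}, $|\Theta(y)|\ge\pi/2$. By Stokes' theorem, $\Theta$ equals a constant $\Theta_0$ outside $Y_2$, and $|\Theta-\Theta_0|\le8\pi$ outside $Y_1$.

Next put $\Xi(y)=\int_{\ell_y}j$. By \eqref{e:ints}, $\int_0^1\Xi=0$. Since $[\nabla_1,\nabla_2]=-2ib$, we have
\[
 |dj|\le\en+2b\,|\tr(GG^*-FF^*)|\le\en+2b\sqrt{PW}\le2\mu.
\]
Hence $\Xi$ has oscillation at most $2M$, and so $|\Xi|\le2M$. By \eqref{e:thetaj}, $\int_{Y_1^c}|\Xi-\Theta|\le2\eps LM$. The identity
\[
 0=\int_{Y_1}\Xi+\int_{Y_1^c}(\Xi-\Theta)+\int_{Y_2\setminus Y_1}(\Theta-\Theta_0)+\int_{Y_1^c}\Theta_0
\]
now yields
\[
 \frac\pi2\big(1-2L\sqrt\eps\big)\le4L\sqrt\eps\,M+2\eps LM+\frac{16\pi}{100}.
\]
As $M\le4\pi\log(1/\eps)$, this is false for small $\eps$. Thus \eqref{e:GL} holds.
\end{proof}

\section{Proof of Theorem~\ref{t:main}(a)}\label{s:lower}

From now on, $\Lambda=\Z\la_1+\Z\la_2$ is a fixed lattice of density $D$ with $\la_1\wedge\la_2>0$, and constants may depend on $\Lambda$. We first obtain one inequality for each rational approximation of $D$.

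\begin{prop}\label{p:key}
Let $(g,\Lambda)$ be orthonormal with $\cE(g)\le E$. Let $z=z_1\la_1+z_2\la_2$ with $\max_j\nz{z_j}\ge\frac14$. Then for all coprime integers $P\ge1$ and $0\le Q\le P$,
\begin{equation}\label{e:key}
 \Delta(g,\Lambda,z)^2+\min\{1,E/P\}\,|PD-Q|\ge\frac cP\,e^{-E/(\pi P)}.
\end{equation}
\end{prop}

\begin{proof}
If $|D-Q/P|\ge D/2$, the left-hand side is at least $D/2$ and there is nothing to prove. Otherwise choose $s$ such that $e^s\Lambda$ has density $Q/P$. Then $|s|\le\frac12$ and $|s|\le C|D-Q/P|$. Let $|s|<t\le1$ and $f=e^{-tN}g$. In terms of the Hermite coefficients $g_n$ of $g$, the energy removed by the smoothing is
\[
 x:=\cE(g)-\cE(f)=2\pi\sum_n(2n+1)(1-e^{-2tn})|g_n|^2\in[0,E].
\]
For $y\ge0$, both $(1-e^{-y})^2$ and $y^2e^{-2y}$ are at most $y(1-e^{-2y})$. Taking $y=tn$ shows that the quantity $\eta$ of Lemma~\ref{l:dil} satisfies $\eta^2\le C(tx+t^2)$.

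Apply Proposition~\ref{p:vortex} to $f$, $e^s\Lambda$ and $e^sz$, and use Lemma~\ref{l:dil}(b). This gives
\[
 \Delta(g,\Lambda,z)^2+tx+t^2\ge\frac cP\,e^{-(E-x)/(\pi P)}\ge\Big(1+\frac x{\pi P}\Big)\frac cP\,e^{-E/(\pi P)}.
\]
Divide by $1+x/(\pi P)$. We have
\[
 \frac x{1+x/(\pi P)}\le\min\{E,\pi P\},\qquad t\le1\le\min\{E,P\}.
\]
Hence $\Delta(g,\Lambda,z)^2+t\min\{E,P\}\ge cP^{-1}e^{-E/(\pi P)}$. Letting $t\downarrow|s|$ finishes the proof.
\end{proof}

Dirichlet's approximation theorem provides $P\le E$ with $\nz{PD}\le1/E$. Also $P^{-1}e^{-E/(\pi P)}\le\pi/E$ for every $P$. Therefore
\begin{equation}\label{e:dirichlet}
 \Phi_D(E)\le5/E.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
By Lemma~\ref{l:ortho} we may assume that $(g,\Lambda)$ is orthonormal, $A=1$, and $\cE(g)\le E$. In particular, $D\le1$. Write $\Delta(z)=\Delta(g,\Lambda,z)$.

First let $z$ be as in Proposition~\ref{p:key}, and let $\zeta>\Delta(z)^2$. We show that $\Phi_D(E)\le C\zeta$. Let $P$ be the least positive integer with
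\[
 \min\{1,E/P\}\,\nz{PD}\le\zeta,
\]
and let $Q$ be an integer nearest to $PD$. Minimality implies that $P$ and $Q$ are coprime. So \eqref{e:key} gives $P^{-1}e^{-E/(\pi P)}\le C\zeta$. If $P\le E$, we are done.

If $P>E$, we have found that $1/P\le C\zeta$. By Dirichlet's theorem there are coprime integers $1\le P'<P$ and $0\le Q'\le P'$ with $|P'D-Q'|\le1/P\le C\zeta$. Now \eqref{e:key} gives
\[
 \frac1{P'}\,e^{-E/(\pi P')}\le C\zeta.
\]
If $P'\le E$, we are done again. If $P'>E$, then $1/P'\le C\zeta$. The minimality of $P$ gives $\zeta<(E/P')\nz{P'D}\le C\zeta E/P'$, that is, $P'\le CE$. Hence $1/E\le C\zeta$, and \eqref{e:dirichlet} applies. Letting $\zeta\downarrow\Delta(z)^2$, we obtain
\begin{equation}\label{e:far}
 \Delta(z)\ge c\sqrt{\Phi_D(E)}\qquad\text{whenever }\max_j\nz{z_j}\ge\tfrac14.
\end{equation}

Now let $z\notin\Lambda$ be arbitrary. By periodicity we may assume that $m=\max_j|z_j|\in(0,\frac12]$. Then $n=\lfloor1/(2m)\rfloor$ satisfies $\frac14\le nm\le\frac12$, so \eqref{e:far} applies to $nz$. Thus
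\[
 \Delta(z)\ge\Delta(nz)/n\ge2mc\sqrt{\Phi_D(E)}.
\]
Since $\dist(z,\Lambda)\le m(|\la_1|+|\la_2|)$, the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{t:main}(b)}\label{s:upper}

Assume $D<1$. Fix a smooth function $\phi:\R\to[0,\frac\pi2]$ with $\phi=0$ on $(-\infty,\frac14]$ and $\phi=\frac\pi2$ on $[\frac34,\infty)$.

We shall work with lattices $\theta\Z\times\Z$. For a Bessel vector $h$, the synthesis operator of $(h,\theta\Z\times\Z)$ can be written as
\begin{equation}\label{e:synth}
 (c_m)_{m\in\Z}\mapsto\sum_m(c_mh)(\cdot-m\theta),
\end{equation}
where the $c_m$ are $1$-periodic functions and the squared norm of $(c_m)$ is $\sum_m\int_0^1|c_m|^2$.

A smoothed indicator function already attains the order $E^{-1/2}$.

\begin{lem}\label{l:box}
For every sufficiently large $E$ there is an orthonormal system $(g,\Lambda)$ with $\cE(g)\le E$ and $\Delta(g,\Lambda,\la_2/2)^2\le C/E$.
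\end{lem}

\begin{proof}
Applying a fixed $U_S$ changes $\cE$ by at most a constant factor. So we may assume $\la_1=(\theta,0)$ and $\la_2=(0,1)$, with $\theta=1/D>1$. For $0<w\le\min\{1,\theta-1\}$ let
\[
 g(x)=\sin\phi(x/w)\,\cos\phi((x-1)/w).
\]
Then $g$ is supported in $[0,\theta]$ and $\sum_k|g(x+k)|^2=1$. By \eqref{e:synth}, $(g,\Lambda)$ is orthonormal. Moreover $\cE(g)\le C/w$. Let $c_0$ be the $1$-periodic function that equals $e^{\pi ix}$ on $[0,1)$. Then $c_0g\in\cG(g,\Lambda)$ and $\|\pi(0,\frac12)g-c_0g\|^2\le4w$. Take $w=C/E$.
\end{proof}

The next lemma provides windows with a single vortex at rational density. Its constants do not depend on $P$, $Q$ or $\eps$.

\begin{lem}\label{l:model}
There are $\eps_0\in(0,\frac12)$ and $C>0$ with the following property. Let $\Gamma=e^{-s}\Lambda$ have density $Q/P\in[D/2,1)$ in lowest terms, and let $0<\eps\le\eps_0$. Then there exist $g\in\cS$ and $\zeta\in[\frac13,\frac12]$ such that $(g,\Gamma)$ is orthonormal and
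\begin{gather}
 \cE(g)\le P\big(2\pi\log(1/\eps)+C\big),\qquad
 \Delta(g,\Gamma,\zeta e^{-s}\la_2)^2\le C\eps^2/P,\label{e:m1}\\
 \|\cL g\|\le CP^{3/2}/\eps,\qquad\beta(\cD_jg,\Gamma)\le CP/\eps.\label{e:m2}
\end{gather}
\end{lem}

\begin{proof}
Put $\theta=P/Q$ and $\gamma_j=e^{-s}\la_j$. Let $S\in\SL(2,\R)$ map $\gamma_1$ to $(\theta,0)$ and $\gamma_2$ to $(0,1)$. Then $|s|\le C$ and $\|S\|\le C$. We construct a window $g_0$ for $\Gamma_0=\theta\Z\times\Z$ and take $g=U_S^{-1}g_0$.

\medskip\noindent
\textbf{Step 1: A class of windows.}
Let $\mathcal C=[0,1]\times(\R/\Z)$, with coordinates $(y,\omega)$. For $v=(v_0,v_1)\in L^2(\mathcal C;\CC^2)$ define $Jv\in L^2(\R)$ by
\[
 Jv\Big(k+\frac yQ+nP\Big)=\int_0^1v_k(y,\omega)e^{-2\pi in\omega}\,d\omega,
 \qquad k\in\{0,1\},\ 0<y<1,\ n\in\Z,
\]
and by $Jv=0$ elsewhere. Then $\|Jv\|^2=Q^{-1}\|v\|^2$.

Consider $h=h_0+Jv$, where $v$ is bounded and $h_0$ is a bounded function supported in $I_0=[1/Q,1]$. The sum in \eqref{e:synth} equals
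\[
 \sum_{m\in\Z}(c_mh_0)(\cdot-m\theta)+\sum_{r=0}^{Q-1}J(b_rv)(\cdot-r\theta),
 \qquad b_r(y,\omega)=\sum_{l\in\Z}c_{r+lQ}(y/Q)e^{2\pi il\omega}.
\]
Since $1+1/Q\le\theta$, these summands have essentially disjoint supports. Furthermore,
\[
 \sum_m\int_0^1|c_m|^2=\sum_m\int_{I_0}|c_m|^2+Q^{-1}\sum_r\|b_r\|^2.
\]
It follows that
\begin{equation}\label{e:sup}
 \beta(h,\Gamma_0)\le\max\{\|h_0\|_\infty,\|v\|_\infty\}.
\end{equation}
It also follows that for $|v|\equiv1$ the window $g_0=\mathbf 1_{I_0}+Jv$ generates an orthonormal system, whose closed span contains $L^2(I_0)$ and all $J(bv)$ with $b\in L^2(\mathcal C)$.

\medskip\noindent
\textbf{Step 2: The choice of $v$.}
Give $\mathcal C$ the flat metric of the coordinate $\xi=-y\la_1+\omega\la_2$. Let $r$ be the distance to the point $o=(\frac34,0)$. Fix a smooth unimodular function $\psi$ on $\{\frac12\le y\le1\}\setminus\{o\}$ such that
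\[
 \psi=e^{-2\pi i\omega}\ \text{ near }y=\tfrac12,\qquad\psi=1\ \text{ near }y=1,\qquad\psi=e^{\pm i\alpha}\ \text{ near }o,
\]
where $\alpha$ is the polar angle at $o$. Such a function exists when the sign is chosen so that the three winding numbers balance. It depends only on $\Lambda$. For small $\eps$ define
\[
 v=\begin{cases}
 \big(e^{-2\pi i\omega}\sin\phi(2y),\ \cos\phi(2y)\big),&y\le\frac12,\\[2pt]
 \big(\psi\sin\phi(r/\eps),\ \cos\phi(r/\eps)\big),&y\ge\frac12.
 \end{cases}
\]
Then $v$ is smooth and $|v|\equiv1$. It equals $(0,1)$ near $y=0$ and $(1,0)$ near $y=1$, so $g_0=\mathbf 1_{I_0}+Jv$ belongs to $\cS$. Writing $\nabla$ for the ordinary gradient in $\xi$, we have
\begin{equation}\label{e:v}
 |\nabla v|\le\frac C{r+\eps},\qquad|\nabla^2v|\le\frac C{(r+\eps)^2},\qquad
 \int_{\mathcal C}|\nabla v|^2\,d\xi\le2\pi\log\frac1\eps+C.
\end{equation}

\medskip\noindent
\textbf{Step 3: Derivatives.}
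Under $J$, differentiation corresponds to $Q\partial_y$. Multiplication by $2\pi ix$ corresponds to $P\partial_\omega+2\pi i(k+y/Q)$ on the $k$-th component. Use the coordinate $\xi'=-y\gamma_1+\omega\gamma_2=e^{-s}\xi$, for which $S\xi'=(-\theta y,\omega)$ and $Q^{-1}dy\,d\omega=P^{-1}d\xi'$. Since $U_S\cD_w=\cD_{Sw}U_S$, we find
\[
 U_S\cD_jg=h_j+J\big(P\,\partial_{\xi_j'}v+v^{(j)}\big),
\]
where $h_j$ is supported in $I_0$ and $\|h_j\|_\infty,\|v^{(j)}\|_\infty\le C$. Hence
\[
 \cE(g)\le P\int_{\mathcal C}|\nabla_{\xi'}v|^2\,d\xi'+C\int_{\mathcal C}|\nabla v|\,d\xi+C.
\]
The Dirichlet integral is invariant under scaling, so \eqref{e:v} gives the bound for $\cE(g)$. The bound for $\beta(\cD_jg,\Gamma)$ follows from \eqref{e:sup} and \eqref{e:v}.

In the same way, $U_S\cL g$ is the sum of a function on $I_0$ bounded by $C$ and of $J\tilde v$, where $|\tilde v|\le C(P^2|\nabla^2v|+P|\nabla v|+1)$. By \eqref{e:v}, $\|\cL g\|^2\le CP^3/\eps^2$.

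\medskip\noindent
\textbf{Step 4: Approximate invariance.}
Let $\zeta=\lfloor(P+1)/2\rfloor/(P+1)$. Then $\zeta\in[\frac13,\frac12]$ and $\zeta P\equiv-\zeta\pmod1$. Therefore $\pi(0,\zeta)Jv=Jv'$ with
\[
 v_k'(y,\omega)=e^{2\pi i\zeta(k+y/Q)}v_k(y,\omega-\zeta).
\]
For $y\le\frac12$ this gives $v'=e^{2\pi i\zeta(1+y/Q)}v$. For $y\ge\frac12$, the second components of $v$ and $v'$ both vanish outside two discs of radius $\eps$. So $v'$ is a pointwise scalar multiple of $v$ outside a set of measure at most $C\eps^2$. By Step~1, the squared distance from $\pi(0,\zeta)g_0$ to $\cG(g_0,\Gamma_0)$ is at most $C\eps^2/Q\le C\eps^2/P$.
\end{proof}

We now move these windows to the lattice $\Lambda$. The energy may increase by $O(P)$, but not by more.

\begin{lem}\label{l:transfer}
There is $c_1>0$ with the following property. If, in the setting of Lemma~\ref{l:model}, we have $|s|P^2\le c_1\eps^2$, then there is an orthonormal system $(k,\Lambda)$ with
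\[
 \cE(k)\le P\big(2\pi\log(1/\eps)+C\big),\qquad\Delta(k,\Lambda,\zeta\la_2)^2\le C\eps^2/P.
\]
\end{lem}

\begin{proof}
Let $g$ be the window from Lemma~\ref{l:model}, and put $t=|s|$ and $f=e^{-tN}g$. Synthesis operators now refer to $\Lambda=e^s\Gamma$. Let $Y=T_f^*T_f-I$. By Lemma~\ref{l:dil}(a),(c) and \eqref{e:m2}, we have $\|Y\|\le\frac12$ if $c_1$ is small.

The quantity $\eta$ of Lemma~\ref{l:dil} satisfies $\eta\le2t\|\cL g\|\le C\eps P^{-1/2}$. Part (b) of that lemma and \eqref{e:m1} thus give
\begin{equation}\label{e:t1}
 \|Y\|_2+\Delta(f,\Lambda,\zeta\la_2)\le C\eps P^{-1/2}.
\end{equation}
We have $\mathsf af=e^{-t}e^{-tN}\mathsf ag$ and $\mathsf a^*f=e^te^{-tN}\mathsf a^*g$. So Lemma~\ref{l:dil}(a) and \eqref{e:m2} also give
\begin{equation}\label{e:t2}
 \beta(\cD_jf,\Lambda)\le CP/\eps,\qquad\|\cL f\|\le CP^{3/2}/\eps.
\end{equation}

Let $k=f^\sharp=f+h$. Then $h=T_f\Psi(Y)\delta_0$ with $\Psi(x)=(1+x)^{-1/2}-1$. Expanding $\Psi$ in its power series shows that
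\[
 \|\Psi(Y_1)-\Psi(Y_2)\|_2\le C\|Y_1-Y_2\|_2\qquad\text{for }Y_1,Y_2\in\cM\text{ of norm at most }\tfrac12.
\]
In particular, $\|\Psi(Y)\|_2$ and $\|h\|$ are at most $C\eps P^{-1/2}$. By \eqref{e:Delta}, \eqref{e:diff} on $\Lambda^\circ$, and \eqref{e:dual}, we have $\Delta(k,\Lambda,z)\le\Delta(f,\Lambda,z)+C\|h\|$ for all $z$. With \eqref{e:t1}, this proves the second claim.

For the first claim we estimate $\cE(h)$. By \eqref{e:cov},
\[
 \rho(w)h-h=T_{\rho(w)f-f}\Psi(Y)\delta_0+T_{\rho(w)f}\big(\Psi(m_w^*Ym_w)-\Psi(Y)\big)\delta_0.
\]
Since $\rho(w)f-f=\int_0^1\rho(\sigma w)\cD_wf\,d\sigma$, we have $\|T_{\rho(w)f-f}\|\le\beta(\cD_wf,\Lambda)$. So the first term has norm at most $C|w|\sqrt P$, by \eqref{e:t2}.

As $Y\delta_0=\cA f|_\Lambda-\delta_0$, the second term has norm at most
\begin{align*}
 C\|(m_w^*-I)Y\delta_0\|&\le C|w|\,\big\||\la|\,Y\delta_0\big\|\\
 &\le C|w|\,\|Y\|_2^{1/2}\,\big\||\la|^2\cA f\big\|_{\ell^2(\Lambda)}^{1/2}\le C|w|\sqrt P.
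\end{align*}
The last step uses Lemma~\ref{l:moser}, \eqref{e:t1} and \eqref{e:t2}. Hence $h\in\HH^1(\R)$ and $\cE(h)\le CP$. Finally,
\[
 \cE(k)=\cE(f)+2\Re\langle\cL f,h\rangle+\cE(h)\le\cE(g)+CP.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
We choose a large constant $K$ and then a small constant $\kappa>0$, both depending only on $\Lambda$. If $\Phi_D(E)\ge\kappa/E$, the claim follows from Lemma~\ref{l:box}.

Assume $\Phi_D(E)<\kappa/E$. Let $P\le E$ attain the minimum in \eqref{e:Phi}, and let $Q$ be an integer nearest to $PD$. Then $|D-Q/P|<\kappa$ and $(E/P)e^{-E/(\pi P)}<\kappa$. For small $\kappa$ this implies $Q/P\in[D/2,1)$ and $P\le E/\pi$. The function $x\mapsto x^{-1}e^{-E/(\pi x)}$ is strictly increasing on $(0,E/\pi]$. So $P$ and $Q$ are coprime, since dividing by a common factor would decrease the expression in \eqref{e:Phi}.

Choose $s$ such that $e^{-s}\Lambda$ has density $Q/P$, and put
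\[
 \eps^2=KP\,\Phi_D(E)=K\big(P\nz{PD}+e^{-E/(\pi P)}\big).
\]
Then
\[
 |s|P^2\le CP\nz{PD}\le C\eps^2/K,\qquad2\pi\log(1/\eps)\le E/P-\pi\log K,\qquad\eps^2\le K\kappa.
\]
If $K$ is large and $K\kappa\le\eps_0^2$, Lemma~\ref{l:transfer} applies. It gives an orthonormal system $(k,\Lambda)$ with $\cE(k)\le E$ and $\Delta(k,\Lambda,\zeta\la_2)^2\le CK\Phi_D(E)$. Since $\zeta\in[\frac13,\frac12]$, we have $\dist(\zeta\la_2,\Lambda)\ge c$, and the proof is complete.
\end{proof}

\appendix
\section{Auxiliary results}

\subsection{An estimate for ambiguity functions}
The following lemma rests on the usual integration by parts proof of the Gagliardo-Nirenberg inequality, carried out in the algebra $\cM$.

\begin{lem}\label{l:moser}
There is an absolute constant $C$ such that for every lattice $\Gamma$ and every $f\in\cS$,
\[
 \|z\cdot\nabla\cA f\|_{\ell^2(\Gamma)}+\big\||z|^2\cA f\big\|_{\ell^2(\Gamma)}\le C\beta(f,\Gamma)\|\cL f\|.
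\]
\end{lem}

\begin{proof}
Write $\beta=\beta(f,\Gamma)$. For $h\in\cS$ let $n_p(h)$ be the $p$-norm of $|T_h|\in\cM$, so that $n_2(h)=\|h\|$ and $n_\infty(h)=\beta(h,\Gamma)$. Put
\[
 \mathcal Q(f_1,f_2,f_3,f_4)=\tau(T_{f_1}^*T_{f_2}T_{f_3}^*T_{f_4}).
\]
In the polar decompositions $T_{f_i}=V_i|T_{f_i}|$, the products $V_i^*V_l$ are contractions in $\cM$. H\"older's inequality for the trace \cite{fk} therefore gives $|\mathcal Q(f_1,\dots,f_4)|\le\prod_in_{p_i}(f_i)$ whenever $\sum_i1/p_i=1$.

By \eqref{e:cov}, $\mathcal Q$ is unchanged when the same $\rho(w)$ is applied to all four arguments. Differentiate this identity at $(f,h,h,h)$ with $h=\cD_jf$. This expresses $\mathcal Q(h,h,h,h)=n_4(h)^4$ as a sum of three terms, each of modulus at most $\beta\|\cD_j^2f\|\,n_4(h)^2$. Hence $n_4(\cD_jf)^2\le3\beta\|\cD_j^2f\|$, and
\[
 \|\cA(\cD_jf,\cD_kf)\|_{\ell^2(\Gamma)}=\|T_{\cD_kf}^*T_{\cD_jf}\|_2\le n_4(\cD_kf)\,n_4(\cD_jf)\le C\beta\|\cL f\|.
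\]
By the definition of $\beta$, the same bound holds for $\cA(f,\cD_j\cD_kf)$ and $\cA(\cD_j\cD_kf,f)$.

Finally, \eqref{e:weyl} gives the identities
\begin{gather*}
 z\cdot\nabla\cA f(z)=\textstyle\sum_jz_j\,\cA(f,\cD_jf)(z),\\
 2\pi i\,(z\wedge w)\,\cA(f,h)(z)=\cA(\cD_wf,h)(z)+\cA(f,\cD_wh)(z).
\end{gather*}
They express both functions in the lemma as linear combinations of the ones just estimated.
\end{proof}

\subsection{Proof of Corollary~\ref{c:main}}
By Theorem~\ref{t:main}, it suffices to study $\Phi_D$.

(i) Integers that are not multiples of $P$ contribute at least $1/P$ to the minimum in \eqref{e:Phi}. On $[P,E]$, the function $x^{-1}e^{-E/(\pi x)}$ is smallest at an endpoint, and for large $E$ this endpoint is $P$. Hence $\Phi_D(E)=P^{-1}e^{-E/(\pi P)}$ for large $E$.

(ii) The upper bound is \eqref{e:dirichlet}. If $\nz{PD}\ge c/P$ for all $P$, then $\Phi_D(E)\ge c/E$. Otherwise, for each $k\in\N$ there is $P$ with $P\nz{PD}\le e^{-k}$. Then $E=\pi kP$ satisfies $E\,\Phi_D(E)\le2\pi ke^{-k}$, which tends to zero.

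(iii) By definition, $\varkappa-1$ is the supremum of all $\nu$ such that $\nz{PD}\le P^{-\nu}$ for infinitely many $P$. For such $\nu>0$ and $P$, the choice $E=\pi\nu P\log P$ gives $\Phi_D(E)\le2P^{-\nu}$. For $\nu>\varkappa-1$ we have
\[
 \Phi_D(E)\ge\min_{P\le E}\nz{PD}\ge c_\nu E^{-\nu}.
\]
This determines the upper limit. If $P_n$ are the denominators of the convergents of $D$ and $E=P_n-1$, then $\Phi_D(E)\ge\nz{P_{n-1}D}\ge1/(2P_n)$ for large $n$. Together with \eqref{e:dirichlet}, this determines the lower limit. Finally, $\varkappa=2$ for almost every $D$.\qed

\begin{thebibliography}{99}

\bibitem{cmp} C.~Cabrelli, U.~Molter, and G.E.~Pfander, \emph{Time-frequency shift invariance and the amalgam Balian-Low theorem}, Appl. Comput. Harmon. Anal. 41 (2016).

\bibitem{clpp} A.~Caragea, D.G.~Lee, G.E.~Pfander, and F.~Philipp, \emph{A Balian-Low theorem for subspaces}, J. Fourier Anal. Appl. 25 (2019); arXiv:1801.09237.

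\bibitem{source} A.~Caragea, D.G.~Lee, F.~Philipp, and F.~Voigtlaender, \emph{A quantitative subspace Balian-Low theorem}, Appl. Comput. Harmon. Anal. 55 (2021); arXiv:1904.12250.

\bibitem{clpv} A.~Caragea, D.G.~Lee, F.~Philipp, and F.~Voigtlaender, \emph{A Balian-Low type theorem for Gabor Riesz sequences of arbitrary density}, Math. Z. 303 (2023), article 48.

\bibitem{fk} T.~Fack and H.~Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. 123 (1986).

\bibitem{g} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{hr} U.~Haagerup and M.~R{\o}rdam, \emph{Perturbations of the rotation $C^*$-algebras and of the Heisenberg commutation relation}, Duke Math. J. 77 (1995).

\bibitem{jan} A.J.E.M.~Janssen, \emph{Duality and biorthogonality for Weyl-Heisenberg frames}, J. Fourier Anal. Appl. 1 (1995).

\bibitem{js} A.J.E.M.~Janssen and T.~Strohmer, \emph{Characterization and computation of canonical tight windows for Gabor frames}, J. Fourier Anal. Appl. 8 (2002).

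\bibitem{jer} R.L.~Jerrard, \emph{Lower bounds for generalized Ginzburg-Landau functionals}, SIAM J. Math. Anal. 30 (1999).

\bibitem{kama} E.B.~Kama, \emph{Orthogonality is free, lattices are not: A sharp Balian-Low theorem via Zak vortices}, arXiv:2612.43835.

\bibitem{ksv} R.D.~King-Smith and D.~Vanderbilt, \emph{Theory of polarization of crystalline solids}, Phys. Rev. B 47 (1993).

\bibitem{lpv} D.G.~Lee, F.~Philipp, and F.~Voigtlaender, \emph{A note on the invertibility of the Gabor frame operator on certain modulation spaces}, J. Fourier Anal. Appl. 29 (2023).

\bibitem{rie} M.A.~Rieffel, \emph{$C^*$-algebras associated with irrational rotations}, Pacific J. Math. 93 (1981).

\bibitem{rs} A.~Ron and Z.~Shen, \emph{Weyl-Heisenberg frames and Riesz bases in $L_2(\R^d)$}, Duke Math. J. 89 (1997).

\bibitem{san} E.~Sandier, \emph{Lower bounds for the energy of unit vector fields and applications}, J. Funct. Anal. 152 (1998).

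\end{thebibliography}

\end{document}
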